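\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\TT{\mathbb T}
\newcommand\eps{\varepsilon}
\newcommand\vr{\varrho}
\newcommand\vt{\vartheta}
\newcommand\dv{\operatorname{div}}
\newcommand\ind{\operatorname{ind}}
\newcommand\fd{\mathfrak d}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title{Galloping instability of combustion fronts\\ in a duct with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
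We construct steady and time-periodic ``galloping'' combustion fronts of the three-dimensional reactive compressible Navier--Stokes equations in a duct with no-slip, insulating walls. The gas is ideal, with arbitrary adiabatic exponent and heat release, and the cross-section is an arbitrary smooth domain. The reaction is slow and the Knudsen number is small. The fronts are pressure-driven waves of large amplitude, known as subsonic detonations. For Arrhenius kinetics with a low ignition temperature, we prove that they undergo a Hopf bifurcation as the activation energy is raised. No spectral hypothesis is made. The proof combines a rigorous transition to instability for a nonlinear Darcy system with a norm-resolvent estimate that compares this system with the flow in the duct.
\end{abstract}

\tableofcontents

\section{Introduction}

A combustion wave running down a tube often surges and slows periodically, and is then said to gallop. Texier and Zumbrun \cite{TZ1} described this behavior, for a model system in a cylinder, as a Hopf bifurcation from a planar traveling wave. Their theorem assumes that a pair of eigenvalues crosses the imaginary axis, and it replaces the wall of the tube by Neumann or periodic boundary conditions. They left the no-slip condition of a real wall as an open problem, observing that in this case even the underlying traveling wave is not available.

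We solve this problem in the limit of slow reaction. For the full reactive Navier--Stokes equations with no-slip walls we construct the traveling wave, prove the eigenvalue crossing that governs it, and obtain the bifurcating time-periodic waves.

\subsection{Ducts, walls, and fronts}

Let $\Omega\subset\R^2$ be bounded, connected and smooth. For $(x,y)\in\R\times\Omega$ consider
\begin{equation}\label{rNS}
\begin{aligned}
\rho_t+\dv(\rho u)&=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla p&=\dv\mathbb S,\\
c_v\rho(T_t+u\cdot\nabla T)+p\dv u&=\kappa\Delta T+\mathbb S:\nabla u+qk\rho\phi(T)Y,\\
\rho(Y_t+u\cdot\nabla Y)&=d\Delta Y-k\rho\phi(T)Y,
\end{aligned}
\end{equation}
with wall conditions
\begin{equation}\label{wall}
u=0,\qquad \partial_nT=\partial_nY=0\qquad\text{on }\R\times\partial\Omega .
\end{equation}
Here $p=\rho T$, $c_v=1/(\gamma-1)$, $Y$ is the mass fraction of reactant, and $\mathbb S=\mu(\nabla u+\nabla u^t)+\mu'(\dv u)I$. The constants satisfy $\gamma>1$, $\mu,\kappa,d,q,k>0$ and $2\mu+3\mu'\ge0$. We write
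\[
Q=(\gamma-1)q,\qquad T_b=1+Q,\qquad h=\frac{\gamma-1}{\gamma},\qquad d_0=\frac d\kappa .
\]

A \emph{front} is a $C^2$ solution with $\rho,T>0$ which, in a frame moving along the duct at some speed $c$, is periodic in time and converges exponentially, with its first derivatives, to constant states as $x\to\pm\infty$. It is \emph{steady} if it is independent of time in that frame, and \emph{galloping} otherwise. A galloping front with distinct end states is not a traveling wave at any speed.

By \eqref{wall} both end states are at rest. This already rules out the shock waves on which the model of \cite{TZ1} is based.

\begin{prop}\label{inert}
If there is no reaction, then $\rho,u,T$ are constant in every front.
\end{prop}

\begin{proof}
Integrate the balance laws over the duct and over one period. Mass and energy give $c(\rho_+-\rho_-)=c(p_+-p_-)=0$, so the entropy fluxes at the two ends agree. The entropy production $\kappa|\nabla T|^2/T^2+\mathbb S:\nabla u/T$ therefore has integral zero, and both of its terms are nonnegative. Hence $T$ is constant, and
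\[
0=\int\mathbb S:\nabla u=\mu\int|\nabla u|^2+(\mu+\mu')\int(\dv u)^2 .
\]
Thus $u=0$ and $\nabla p=0$.
\end{proof}

With reaction, the same conservation laws determine the state behind a front that burns completely. We normalize the \emph{unburnt state} at $+\infty$ as $(\rho,T,Y)=(1,1,1)$. The \emph{burnt state} at $-\infty$ is then $(1,T_b,0)$. On the ignition function we assume
\begin{equation}\tag{H}
\phi\in C^\infty,\qquad \phi=0\text{ for }T\le T_i,\qquad \phi>0\text{ for }T>T_i,\qquad 1<T_i<1+hQ .
\end{equation}
The main example is the Arrhenius function with activation energy $E>0$, in the form used for viscous detonations in \cite{BHLZ}:
\begin{equation}\label{arr}
\phi_E(T)=e^{-E/(T-T_i)}\quad(T>T_i),\qquad \phi_E(T)=0\quad(T\le T_i).
\end{equation}

\subsection{The limit of slow reaction}

Let $\chi$ be the Poiseuille profile, $-\Delta_y\chi=1$ in $\Omega$ with $\chi=0$ on $\partial\Omega$, and let $K$ be its mean value. Set
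\[
\delta=\kappa\mu/K,\qquad \eps=(k\mu/K)^{1/2}.
\]
In a gas, $\delta$ is of the order of the square of the ratio of mean free path to duct width. For small $k$, on the length scale $1/\eps$ and time scale $1/k$, one expects the flow to be locally of Poiseuille type and its cross-sectional averages to obey the \emph{Darcy system}
\begin{equation}\label{darcy}
\begin{aligned}
\rho_t+(\rho V)_x&=0,\qquad V=-p_x,\\
c_v\rho(T_t+VT_x)+pV_x&=\delta T_{xx}+V^2+q\rho\phi(T)Y,\\
\rho(Y_t+VY_x)&=\delta d_0Y_{xx}-\rho\phi(T)Y .
\end{aligned}
\end{equation}
For small $\delta\ge0$ this system has a steady front $(\bar\rho,\bar V,\bar T,\bar Y)$ of speed $\bar c>0$ joining the burnt and unburnt states (Lemma \ref{profile}). The gas ahead of the reaction zone is brought to ignition by compression and wall friction, and the front persists when heat conduction is removed. Such waves are called \emph{subsonic detonations} \cite{BGSS,BFS}.

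\subsection{Main results}

\begin{theo}[Steady fronts]\label{steady}
Fix $\gamma>1$, $q>0$, $d_0>0$ and $\phi$ satisfying {\rm(H)}. There is $\delta_0>0$ with the following property. For every $\Omega$, all transport coefficients with $d/\kappa=d_0$ and $\delta\le\delta_0$, and all sufficiently small $k$, problem \eqref{rNS}--\eqref{wall} has a steady front joining the burnt and unburnt states. Its speed is $(k/\eps)(\bar c+O(\eps))$, and in its own frame
\[
(\rho,T,Y)=(\bar\rho,\bar T,\bar Y)(\eps x)+O(\eps),\qquad
u=\frac k\eps\Big(\frac{\chi(y)}K\,\bar V(\eps x)\,e_1+O(\eps)\Big).
\]
\end{theo}

\begin{theo}[Galloping fronts]\label{gallop}
Fix $\gamma>1$ and $q>0$, let $T_i-1>0$ be sufficiently small, and take $\phi=\phi_E$. There are $E_*,\omega_*>0$, depending only on $\gamma,q,T_i$, with the following property. Given $d_0>0$ and a neighborhood of $(E_*,\omega_*)$, there are a rectangle $\cP=[E_-,E_+]\times[\omega_-,\omega_+]$ in that neighborhood and $\delta_0>0$ such that, for every $\Omega$, all transport coefficients with $d/\kappa=d_0$ and $\delta\le\delta_0$, and all sufficiently small $k$:
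\begin{itemize}
\item[\rm(i)] The fronts of Theorem \ref{steady} form a continuous family $U_E$, $E\in[E_-,E_+]$.
\item[\rm(ii)] For every sufficiently small $a>0$ there are $(E_a,\omega_a)\in\cP$ and a galloping front $U^a$ of \eqref{rNS}--\eqref{wall} with activation energy $E_a$, period $2\pi/(k\omega_a)$, and the same end states. Its speed differs from that of $U_{E_a}$ by $O(a)$. With each front written in its own frame,
\begin{equation}\label{size}
C^{-1}a\le\sup_{t,x,y}\,e^{\eta\eps|x|}\,|U^a-U_{E_a}|\le Ca ,
\end{equation}
where $C,\eta>0$ do not depend on $a$.
\end{itemize}
\end{theo}

The pressure ratio $T_b$ across these fronts can be arbitrarily large. The number $E_*$ is a threshold at which the Darcy front with $\delta=0$ passes from stability to instability, and $\pm i\omega_*$ are critical eigenvalues there. As $a\to0$, the fronts $U^a$ converge along a subsequence to one of the $U_E$, which is thus a point of Hopf bifurcation for \eqref{rNS}--\eqref{wall}.

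\subsection{Idea of the proof}

We first show that the Darcy front with $\delta=0$ changes stability. For $E=T_i-1$ small, its linearization is close to a cooperative system, and positivity excludes unstable eigenvalues. For large $E$, the reaction zone collapses to a sheet that releases its heat earlier when the gas ahead is warmer. This reverses the sign of the Evans function and produces a positive eigenvalue. Since the zero eigenvalue is always simple, the passage between the two regimes takes place at nonzero imaginary eigenvalues. We do not know whether that crossing is simple or nonresonant, so we use a topological bifurcation argument that needs neither property.

The passage to the duct is a singular limit, in which a hyperbolic--parabolic system is replaced by the parabolic system \eqref{darcy}. The continuity equation loses a derivative under iteration. Lagrangian coordinates, the usual remedy, are unsuitable here, because wall shear makes the deformation gradient of order $1/\eps$. We work in Eulerian coordinates and keep the transport term inside the linear operator. The main estimate, Proposition \ref{converge}, says that the resolvent of this operator converges \emph{in norm} to that of the Darcy system. It lets us reduce the time-periodic problem in the duct to a finite-dimensional one whose winding numbers are those of \eqref{darcy}.

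\subsection{Discussion and open problems}

The bifurcation theorem of \cite{TZ1} was recovered by spatial dynamics in \cite{SS}, and extended to physical viscosity and to one-dimensional detonations in \cite{TZ2,TZ3}. Transverse bifurcation in a periodic channel is treated in \cite{PYZ}, and nonlinear stability of time-periodic shocks in \cite{BSZ}. These works assume the relevant spectral information, and none of them has a no-slip wall. Traveling flames between no-slip walls have been constructed for the incompressible Boussinesq model \cite{CLR,LM}. To our knowledge, Theorems \ref{steady} and \ref{gallop} are the first existence results for steady and for galloping fronts of \eqref{rNS}--\eqref{wall}.

The mechanism of pressure-driven combustion is due to Brailovsky, Goldshtein, Shreiber and Sivashinsky \cite{BGSS}, who considered porous media. Their semilinear model corresponds to \eqref{darcy} at small heat release. Its traveling waves were constructed in \cite{GKS,GR,GGJ}, and Lemma \ref{profile} adapts the arguments of \cite{GKS,GGJ}. Galloping in such models was found by formal and numerical methods in \cite{BFS,GKaS}, and the reaction-sheet picture behind Lemma \ref{unstable} is that of \cite{GKaS}. Stability was studied in \cite{GLM} with the help of numerical Evans function computations.

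Among the tools, Lemma \ref{degree} is a finite-dimensional form of the theorems of Alexander--Yorke and Ize \cite{AY,I}. Lemma \ref{section} packages the treatment of normal derivatives due to Matsumura and Nishida \cite{MN}. The use of a map that is bounded in a strong norm and contractive in a weak one follows \cite{TZ1}.

Several questions remain open. Our fronts have speed of order $k^{1/2}$, and we do not treat supersonic detonations with thin wall layers. We prove nothing about the stability of the fronts as solutions of \eqref{rNS}, nor about uniqueness or smoothness of the bifurcating family. The restriction to $T_i$ near $1$ is used only to exhibit a stable front, in Lemma \ref{stable}.

\medskip
{\bf Plan of the paper.} Section \ref{abstract} contains two finite-dimensional lemmas. Section \ref{oned} treats the Darcy system. Section \ref{linear} proves the linearized bounds in the duct, and Section \ref{proofs} proves the theorems.

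\section{Abstract bifurcation framework}\label{abstract}

\subsection{Bifurcation from winding numbers}

Let $\mathbb V=\mathbb V_1\oplus\dots\oplus\mathbb V_{n_0}$ with $\mathbb V_n=\C^N$, and let $\theta\in\TT=\R/2\pi\mathbb Z$ act on $\mathbb V_n$ as multiplication by $e^{in\theta}$. Let $\cP\subset\R^2$ be a closed rectangle.

\begin{lem}\label{degree}
Let $A=\oplus_n A_n$ be a continuous family of invertible matrices on $\partial\cP$. Let $\ind_n$ be the winding number of $\det A_n$, and suppose that $\sum_n\ind_n/n\ne0$. Then every continuous equivariant map $\Phi:\cP\times\{|z|=a\}\to\mathbb V$ satisfying $|\Phi-Az|<|Az|$ over $\partial\cP$ has a zero.
\end{lem}

\begin{proof}
Suppose that $\Phi$ has no zero. After attaching to $\cP$ a collar that carries the linear homotopy, we may assume that $\Phi=Az$ over $\partial\cP$. Glue two copies of $\cP\times\mathbb V$ along the boundary by $A$. This gives a bundle $\mathbf V=\oplus\mathbf V_n$ over $S^2$, with $c_1(\mathbf V_n)=\ind_n$ for a suitable orientation.

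Take the homogeneous extension of $\Phi$ on one hemisphere and the identity on the other. Together they define an equivariant fiber-preserving map $S^2\times\mathbb V\to\mathbf V$ which vanishes only on the zero section and has degree one on each fiber. It pulls the equivariant Thom class back to the Thom class. The equivariant Euler classes therefore agree in $H^*(S^2\times\C P^\infty)=H^*(S^2)[t]$:
\[
\prod_n(nt)^N=\prod_n\big((nt)^N+c_1(\mathbf V_n)(nt)^{N-1}\big).
\]
This forces $\sum_n\ind_n/n=0$, a contradiction.
\end{proof}

\subsection{First loss of stability}

\begin{lem}\label{first}
Let $D(\lambda,E)$ be analytic near $\{\Re\lambda\ge0\}\times[E_0,\infty)$ and real for real arguments. Suppose that $\lambda=0$ is a simple zero for every $E$, and that the zeros in $\Re\lambda\ge0$ are bounded, locally uniformly in $E$. Let $\mathcal E$ be the set of $E$ for which there is a zero $\lambda\ne0$ with $\Re\lambda\ge0$. If $\mathcal E$ contains all large $E$ but not $E_0$, then there are $E_*>E_0$ and $\omega_*>0$ such that:
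\begin{itemize}
\item[\rm(i)] there is no zero with $\Re\lambda>0$ for $E_0\le E\le E_*$;
\item[\rm(ii)] there is no imaginary zero other than $0$ for $E\ne E_*$ near $E_*$;
\item[\rm(iii)] for $E>E_*$ near $E_*$ there is a zero with $\Re\lambda>0$, which tends to $i\omega_*$ as $E\downarrow E_*$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\mathcal E$ is closed. Let $E_*$ be its least accumulation point. Having a zero with $\Re\lambda>0$ is an open condition, so (i) holds.

Near $E_*$ the relevant zeros form finitely many Puiseux cycles. On either side of $E_*$, the real part of each branch vanishes identically or has a strict sign. By minimality of $E_*$, it is negative on the left for every branch other than $\lambda=0$.

Suppose that such a branch were imaginary on the right. Write it as $\sum_l c_lt^l$ with $E=E_*+t^n$, $t>0$. Then all $c_l$ are imaginary. The sum over its cycle, $n\sum_lc_{nl}(E-E_*)^l$, is then imaginary for $E<E_*$ as well, which is impossible. This proves (ii).

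Since $\mathcal E$ accumulates at $E_*$ from the right, some branch has positive real part there. Its limit is imaginary by (i) and nonzero because $0$ is a simple zero. Conjugating if necessary gives (iii).
\end{proof}

\section{The Darcy system}\label{oned}

We write $\tau=1/\rho$, $\vr=\log\rho$, $\vt=\log T$ and $w=(\vr,\vt,Y)$. Throughout, $c_0$ and $C$ denote positive constants that may change from line to line.

\subsection{Profiles}

The scaling $(x,t)\mapsto(cx,c^2t)$ turns a front of speed $c$ into a front of speed one for the same system with $\phi$ replaced by $f=c^{-2}\phi$. In that normalization, conservation of mass gives $V=1-\tau$. Using also conservation of energy, we obtain the profile equations
\begin{equation}\label{ode}
\begin{aligned}
p_x&=\tau-1,&\qquad \delta T_x&=c_v+q(1-G)+p-(c_v+1)T,\\
G_x&=\rho f(T)Y,& \delta d_0Y_x&=G-Y ,
\end{aligned}
\end{equation}
the last of which defines $G$. For $\delta=0$, put $Z=1-Y$ and use the variable $s$ with $ds=-\rho\,dx$, which increases toward the burnt side. Then
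\begin{equation}\label{plane}
p'=\tau V=\frac{\tau(p-1-QZ)}{\gamma p},\qquad Z'=f(T)(1-Z),\qquad \gamma T=1+(\gamma-1)p+QZ .
\end{equation}

\begin{lem}\label{profile}
Assume {\rm(H)}.
\begin{itemize}
\item[\rm(i)] For exactly one $c>0$, system \eqref{plane} has an orbit from $(p,Z)=(1,0)$ to $(T_b,1)$ in the triangle $0\le Z\le1$, $1+QZ\le p\le T_b$. Along it $p'>0$ and $T'>0$. We normalize it by $T(0)=T_i$.
\item[\rm(ii)] This orbit continues to a steady front $\bar w$ of \eqref{darcy}, of speed $\bar c$, for small $\delta\ge0$. The front and each of its derivatives depend continuously on $\delta$, and on $E$ in compact sets when $\phi=\phi_E$, with uniform exponential convergence at $\pm\infty$.
\item[\rm(iii)] If \eqref{ode} is linearized about this front with respect to both the profile and the speed, the only exponentially decaying solutions are the infinitesimal translations.
\end{itemize}
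\end{lem}

\begin{proof}
The orbit leaving $(1,0)$ follows $Z=0$ up to $p=p_i:=1+(T_i-1)/h$, and $p_i<T_b$ by (H). After that, both $p$ and $Z$ increase as long as the orbit stays in the triangle. For large $c$ it leaves through the side $p=T_b$, and for small $c$ through the side $p=1+QZ$. Both exits are transversal, so each occurs for an open set of $c$. For some $c$ the orbit therefore converges to the saddle $(T_b,1)$.

Since $dZ/dp$ is proportional to $c^{-2}$, lowering $c$ raises the graph of the orbit. The stable direction at the saddle is
\[
Q(1-Z)=\big(1+\gamma T_bf(T_b)\big)(T_b-p),
\]
and it moves the opposite way. So $c$ is unique. The derivative of the vector field with respect to $\log c^{-2}$ is $(0,Z')$. Its wedge product with $(p',Z')$ is $p'Z'$, which is nonnegative and positive for $s>0$. The Melnikov integral is thus nonzero.

For small $\delta>0$ the variables $T,Y$ in \eqref{ode} are fast and linearly attracting. By Fenichel's theorem \cite{F} there is a two-dimensional slow manifold, of any prescribed smoothness, on which the flow is a regular perturbation of the flow at $\delta=0$. It contains the rest points and the one-dimensional unstable manifold, in $x$, of the burnt state. On that curve $G$ is constant once $T<T_i$, and the curve tends to the unburnt state exactly when this constant is $1$. By the Melnikov integral, the derivative of the constant with respect to $c$ is nonzero. This gives (ii), by the implicit function theorem, and (iii).
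\end{proof}

\subsection{A determinant of finite rank}\label{detsec}

Let $w_t=Lw$ be the linearization of \eqref{darcy} about a steady front $\bar w$ with speed $c$ and rate $f\ge0$, in the frame of the front. As in \cite{Sa}, we study $L$ in the norm $\|e^{\eta_0x}w\|_{L^2}$, with $\eta_0>0$ small. Put
\[
b(x)=|\bar w_x|+|\bar w_{xx}|+\big(f(\bar T)+|f_T(\bar T)|\big)|\bar Y| .
\]

\begin{lem}\label{garding}
Given $M$ and a sufficiently small $\eta_0$, there is $\eta_1>0$ with the following property. For every $X_0$ there are $\delta_0>0$ and a real operator $\cK=g\ell$ of finite rank, where $\ell$ consists of $N$ integrals against test functions and $g:\C^N\to C_c^\infty$, such that the statements below hold for all fronts with
\[
0\le\delta\le\delta_0,\qquad c,\ c^{-1},\ |\bar w|,\ b,\ f(\bar T)\le M,\qquad b\le\eta_1\text{ for }|x|\ge X_0 .
\]
\begin{itemize}
\item[\rm(i)] The operator $\lambda-L+\cK$ is uniformly invertible for $\Re\lambda\ge-c_0$. In this half-plane the zeros of
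\[
\fd(\lambda)=\det\big(I-\ell(\lambda-L+\cK)^{-1}g\big)
\]
are the eigenvalues of $L$, with algebraic multiplicity.
\item[\rm(ii)] $\fd(\lambda)=1+O(|\lambda|^{-1})$, uniformly.
\item[\rm(iii)] If $\delta\to0$ and the coefficients of $L$ converge locally uniformly, then the limit operator satisfies {\rm(i)}, and $\fd$ converges uniformly to its determinant.
\end{itemize}
\end{lem}

\begin{proof}
Use the variables $P=\vr+\vt=\log p$ and $S=c_v\vt-\vr$, so that $\vt=h(P+S)$. With $\cD_0=\partial_t+(V-c)\partial_x$, the mass and heat equations become
\begin{equation}\label{PS}
\begin{gathered}
\cD_0P=\gamma(pP_x)_x+(\gamma-1)H,\qquad \cD_0S=H,\\
H=\delta\tau(\vt_{xx}+\vt_x^2)+pP_x^2+qfY/T .
\end{gathered}
\end{equation}
On the front $V-c=-c\bar\tau$. Thus $L$ is the sum of four kinds of terms: the transport $c\bar\tau\partial_x$; the second-order terms; multiples of $f(\bar T)Y$, with coefficient $-1$ in the $Y$-equation; and terms bounded by $Cb\,(|w|+|P_x|+\delta|S_x|)$.

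Pair $-Lw$ with $e^{2\Psi}(P,S,M_1Y)$. Here $\Psi'\ge\eta_0$, with $\Psi'=M_2$ on $[-X_0,X_0]$ and $\Psi'=\eta_0$ outside $I=[-X_0-1,X_0+1]$. Apart from terms of the fourth kind, the contributions are as follows.

The transport gives $c\bar\tau\Psi'(|P|^2+|S|^2+M_1|Y|^2)$. For small $\delta$, the second-order terms give at least
\[
c_0(|P_x|^2+\delta|w_x|^2)-C\Psi'^2(|P|^2+\delta M_1|w|^2).
\]
The terms $f(\bar T)Y$ in the first two equations are absorbed by the transport contribution and by $M_1f(\bar T)|Y|^2$, once $M_1$ is large.

Now choose $\eta_1$ so small that terms of the fourth kind are absorbed for $|x|\ge X_0$. Choose $M_2$ so large that they are absorbed for $|x|\le X_0$, and then take $\delta_0$ small. In the weighted norm we obtain
\[
\Re\langle-Lw,w\rangle\ge c_0\big(\|w\|^2+\|P_x\|^2+\delta\|w_x\|^2\big)-C\|P\|_{L^2(I)}^2 .
\]
By compactness of $H^1(I)\subset L^2(I)$, the last term is bounded by $\frac{c_0}2(\|P\|^2+\|P_x\|^2)+\sum_{j\le N}|\langle P,e_j\rangle|^2$ for suitable real test functions $e_j$. Let $\cK$ add $\sum_j\langle P,e_j\rangle e_j$ to the $P$-equation. Then $-L+\cK$ is coercive.

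Invertibility follows from the Lax--Milgram lemma for $\delta>0$, and by a weak limit for $\delta=0$. In the latter case the equations give $S_x,Y_x\in L^2$, so the same inequality gives uniqueness. The statement on multiplicities is the Weinstein--Aronszajn formula \cite[IV.6]{Ka}.

If $w=(\lambda-L+\cK)^{-1}gz$, then $\lambda\ell w=\ell gz+\ell(L-\cK)w$. Moving one derivative onto the $e_j$ shows that this is $O(|z|)$, which proves (ii). In (iii), every weak limit of these $w$ solves the limit equation, whose solution is unique. Hence $\ell w$ converges, uniformly for bounded $\lambda$, and (ii) covers large $\lambda$.
\end{proof}

\subsection{The Evans function}

In Sections 3.3--3.5 we take $\delta=0$ and normalize the speed to one. In a mass coordinate $X$, system \eqref{darcy} reads
\[
\tau_t=V_X,\quad \tau V=-p_X,\quad (T-QZ)_t+(\gamma-1)(pV)_X=0,\quad Z_t=f(T)(1-Z),
\]
and $s=t-X$. Denote perturbations by $e^{\lambda t}\dot\tau(s)$, and so on. They differ from Eulerian perturbations by $\bar w_x$ times the particle displacement. That displacement is an integral, taken from the unburnt side, of either $\dot\tau$ or the Eulerian density perturbation. Such integration is bounded in our weighted norm, so the two eigenvalue problems are equivalent.

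With $A=\dot\tau+\dot V$ and $B=\dot T-Q\dot Z-(\gamma-1)(p\dot V+V\dot p)$, the linearized equations are
\begin{equation}\label{lin}
\begin{aligned}
A'&=-\lambda\dot\tau,&\qquad \dot p'&=\tau A+(V-\tau)\dot\tau,\\
B'&=-\lambda(\dot T-Q\dot Z),& \dot Z'&=f_T(1-Z)\dot T-(f+\lambda)\dot Z,
\end{aligned}
\end{equation}
where
\begin{equation}\label{alg}
\gamma\dot T=B+Q\dot Z+(\gamma-1)(pA+\dot p),\qquad p\dot\tau=\dot T-\tau\dot p .
\end{equation}
At either end state the spatial exponents are $-\lambda$, $-\lambda-f$, and
\[
\zeta_\pm(\lambda,p)=\frac{1\pm\sqrt{1+4\gamma p\lambda}}{2\gamma p}.
\]
For $\Re\lambda\ge0$ we have $\Re\zeta_+\ge1/(\gamma p)$, while the other three exponents have real part at most zero. Take the solution with $\dot p\sim e^{\zeta_+(\lambda,1)s}$ that decays at this rate as $s\to-\infty$, and define
\[
D(\lambda)=\lim_{s\to+\infty}e^{-\zeta_+(\lambda,T_b)s}\,\dot p(s).
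\]
This is the Evans function attached to a simple dominant exponent \cite{PW}. The limit is locally uniform near $\{\Re\lambda\ge0\}$, and there $D$ vanishes exactly at the eigenvalues of $L$.

\begin{lem}\label{evans}
We have $D(0)=0$ and $D'(0)>0$. For $\phi=\phi_E$, the speed $c(E)$ and the function $D(\lambda,E)$ are analytic.
\end{lem}

\begin{proof}
At $\lambda=0$ the solution is a positive multiple of $(A,B,\dot p,\dot Z)=(0,0,p',Z')$, so $D(0)=0$. We drop the multiple and denote $\lambda$-derivatives at $0$ by the subscript $1$. Integration gives $A_1=V$ and $B_1=1+QZ-T=-(\gamma-1)pV$. These two terms cancel in \eqref{alg}. Hence $(\dot p_1,\dot Z_1)$ solves the variational equation of \eqref{plane} with forcing $(p',-Z')$.

The Wronskian $\mathcal W=p'\dot Z_1-Z'\dot p_1$ vanishes for $s\le0$ and satisfies
\[
\mathcal W'=\mathrm{tr}(s)\,\mathcal W-2p'Z' ,
\]
where $\mathrm{tr}(s)$ is the divergence of the vector field \eqref{plane}. It tends exponentially to $\zeta-f(T_b)$, with $\zeta=1/(\gamma T_b)$. So $\mathcal W\le-c_0e^{(\zeta-f(T_b))s}$ for large $s$. On the other hand $p'$ and $Z'$ are of exact order $e^{-f(T_b)s}$, while $\dot p_1=(D'(0)+o(1))e^{\zeta s}$ and $\dot Z_1=o(e^{\zeta s})$. Thus $D'(0)>0$.

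For $s\le0$ neither the profile nor \eqref{lin} depends on $E$. On an interval $[T_i,T_1]$ with $T_1<T_b$, use $T$ as independent variable. The equations for the profile, for $s$ and for \eqref{lin} are then continuous in $T$ and analytic in the unknowns and in $(c,\lambda,E)$. For $T\ge T_1$ the vector field is analytic in all variables, and so is the stable manifold of the saddle. The analytic implicit function theorem, with the Melnikov integral, shows that $c(E)$ is analytic. Analyticity of $D$ follows.
\end{proof}

\subsection{Stability at small activation energy}

\begin{lem}\label{stable}
Let $E=T_i-1=\sigma$. For small $\sigma$, the only eigenvalue of $L$ with $\Re\lambda\ge0$ is $\lambda=0$.
\end{lem}

\begin{proof}
\emph{Step 1: the limit operator.} Write $p=1+\sigma\hat p$, $QZ=\sigma\hat Z$ and $T=1+\sigma\hat T$. Then $\hat T=h\hat p+\hat Z/\gamma$ and
\[
\hat p'=\frac{\tau(\hat p-\hat Z)}{\gamma p},\qquad \hat Z'=\hat k\,\hat\phi(\hat T)(1-Z),\qquad \hat k=\frac Q{c^2\sigma},
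\]
where $\hat\phi(\hat T)=e^{-1/(\hat T-1)}$ for $\hat T>1$. Since $\hat p-\hat Z$ is bounded,
\begin{equation}\label{rep}
(\hat p-\hat Z)(s)=\int_s^\infty\exp\Big(-\int_s^{s'}\frac\tau{\gamma p}\Big)\hat Z'(s')\,ds' .
\end{equation}
The left side equals $1/h$ at $s=0$. This gives $\hat k\ge c_0$ and $\hat Z(2)\le C$.

We also have $\hat T(1)\ge1+c_0$, because either $\hat Z(1)\ge1/(2h)$ or $\hat p'\ge c_0$ on $[0,1]$. So $\hat Z'\ge c_0\hat k$ for $s\ge1$ as long as $Z\le1/2$. It follows that $\hat k\le C$ and that $\hat T(s)\ge c_0\min(s,1/\sigma)$ for $s\ge0$. By \eqref{rep}, $\hat p'$ is bounded.

Consequently $\bar w_x$, $\bar w_{xx}$ and $f$ are $O(\sigma)$. The coefficient $f_T=\hat k\hat\phi'(\hat T)/Q$ is bounded, and for small $\sigma$ it is as small as we please outside a fixed compact set. Lemma \ref{garding} therefore applies uniformly.

Along a subsequence $\sigma\to0$, the number $\hat k$ converges, and the scaled profile converges locally to a solution of $\gamma\hat p'=\hat p-\hat Z$, $\hat Z'=\hat k\hat\phi(\hat T)$. In the limit $\hat p',\hat Z'$ are bounded, $\hat p'>0$, and $\hat T'\ge c_0$ for $s\ge0$. By \eqref{PS}, with $\Sigma=(\gamma-1)S$, the limit eigenvalue problem is
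\begin{equation}\label{coop}
(\lambda+\partial_s-\gamma\partial_s^2)P=\mathsf a\vt,\qquad(\lambda+\partial_s)\Sigma=\mathsf a\vt,\qquad\vt=hP+\Sigma/\gamma ,
\end{equation}
with $Y=-\Sigma/Q$. Here $\mathsf a=\hat k\hat\phi'(\hat T)\ge0$ vanishes for $s\le0$ and is $O(s^{-2})$ at $+\infty$. For $\lambda=0$ one solution is $(P,\Sigma,\vt)=(\hat p',\hat Z',\hat T')$.

\emph{Step 2: no eigenvalue $\lambda\ne0$.} System \eqref{coop} is equivalent to $\vt=k_\lambda*(\mathsf a\vt)$, where
\[
k_\lambda(s)=\frac{h\,e^{\zeta_\mp(\lambda,1)s}}{\sqrt{1+4\gamma\lambda}}+\frac1\gamma e^{-\lambda s}\mathbf 1_{s>0}\qquad(\pm s>0).
\]
If $\Re\lambda\ge0$ and $\lambda\ne0$, then $|1+4\gamma\lambda|>1$. Hence $|k_\lambda|\le(1-c_\lambda)k_0$ for some $c_\lambda>0$.

An eigenfunction $\vt$ is bounded. To see this, split $\mathsf a$ into a compactly supported part and a tail $\mathsf a_2$ that is small in $L^1\cap L^\infty$. The map $\vt\mapsto k_\lambda*(\mathsf a_2\vt)$ is then a contraction both on $L^\infty$ and on the weighted space. So $M_*=\sup_{s\ge0}|\vt|/\hat T'$ is finite. Since $\hat T'=k_0*(\mathsf a\hat T')$, we get $M_*\le(1-c_\lambda)M_*$. Thus $\vt=0$, and the eigenfunction vanishes.

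\emph{Step 3: the zero eigenvalue is simple.} For $s\le0$ an element of the kernel has $\Sigma=0$ and $P$ proportional to $e^{s/\gamma}$. So the kernel is one-dimensional. After one integration, a generalized eigenfunction would satisfy
\[
\gamma P_1'=P_1-\Sigma_1+\gamma\hat p',\qquad\Sigma_1'=\mathsf a\vt_1-\hat Z' .
\]
Then $\mathcal W=\hat p'\Sigma_1-\hat Z'P_1$ vanishes for $s\le0$ and solves $\mathcal W'=\gamma^{-1}(1+\mathsf a)\mathcal W-2\hat p'\hat Z'$. So $|\mathcal W|$ grows at least like $e^{s/\gamma}$, which the weighted norm excludes.

Thus the limit determinant has just one zero in $\Re\lambda\ge0$, a simple one at $0$. For each $\sigma$ we have $\fd(0)=0$ by translation invariance. Lemma \ref{garding}(ii),(iii) and Hurwitz's theorem complete the proof.
\end{proof}

\subsection{Instability at large activation energy}

\begin{lem}\label{unstable}
Let $1<T_i<1+hQ$. For all large $E$, the function $D(\cdot,E)$ has a positive real zero.
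\end{lem}

\begin{proof}
By Lemma \ref{evans}, $D>0$ for small $\lambda>0$. So it suffices to find one $\lambda>0$ with $\lim_{E\to\infty}D(\lambda,E)<0$.

\emph{Step 1: the profile.} Let $p^0$ be the solution of the first equation in \eqref{plane} with $Z\equiv0$ and $p^0(0)=p_i$. It reaches $T_b$ at a finite time $s_*$. Fix a small $\alpha>0$ and define $s_\alpha$ by $Z(s_\alpha)=\alpha$. On $[0,s_\alpha]$ we have $T'\ge hp'\ge c_0$, so $s_\alpha\le C$.

Put $\Gamma=f_T/f=E/(T-T_i)^2$, so that $\Gamma\ge E/Q^2$. Then
\[
\frac\alpha2\le\int_0^{s_{\alpha/2}}f\,ds\le\frac CE\,f(T(s_{\alpha/2})).
\]
Moreover $T(s_\alpha)-T(s_{\alpha/2})\ge Q\alpha/(2\gamma)$. For large $E$ it follows that $f(T(s_\alpha))\ge N_E:=e^{c_0\alpha E}$. Since $p'\le C(1-Z)$,
\begin{equation}\label{sheet}
1-Z\le e^{-N_E(s-s_\alpha)},\qquad 0\le T_b-p\le C/N_E\qquad(s\ge s_\alpha).
\end{equation}
On $[0,s_\alpha]$ we have $p=p^0+O(\alpha)$ in $C^1$. Hence $s_\alpha=s_*+O(\alpha)+o(1)$ as $E\to\infty$.

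\emph{Step 2: the limit of $D$.} Fix $\lambda>0$ and let $\mathbf X=(A,B,\dot p)$. By \eqref{lin} and \eqref{alg},
\[
\mathbf X'=\mathbf M(p,Z)\mathbf X+\mathbf n(p,Z)\dot Z,\qquad
\mathbf n=\frac Q{\gamma p}\big(-\lambda,\ \lambda(\gamma-1)p,\ V-\tau\big),
\]
where $\mathbf M$ is smooth and independent of $E$. For $s>0$ write $\dot Z=\xi Z'$. The last equation of \eqref{lin} becomes
\begin{equation}\label{xi}
\xi'=-\lambda\xi+\Gamma\,(T^\flat-hp'\xi),\qquad\gamma T^\flat=B+(\gamma-1)(pA+\dot p).
\end{equation}
The condition $\dot Z(0)=0$ selects the solution that is bounded as $s\downarrow0$.

Let $\mathbf X^*(s)=\sup_{[0,s]}|\mathbf X|$. On $(0,s_\alpha]$, equation \eqref{xi} gives $|\xi|\le C\mathbf X^*$. For $s\ge s_\alpha$ we have $\Gamma\le CE$, so
\[
|\xi(s)-\xi(s_\alpha)|\le C\big(e^{CE(s-s_\alpha)}-1\big)\mathbf X^*(s).
\]
By \eqref{sheet}, $\int_{s_\alpha}^\infty(e^{CE(s-s_\alpha)}-1)\,dZ\to0$ for every fixed $C$. Gronwall's inequality now gives $\mathbf X^*(s)\le Ce^{Cs}$, uniformly in $E$. It also follows that replacing $\xi$ by $\xi(s_\alpha)$ on $[s_\alpha,\infty)$ changes $D$ by $o(1)$. So does replacing $\mathbf M$ by $\mathbf M(T_b,1)$ there, since the difference is $O(1-Z)$.

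Let $\mathbf X^0$ be the solution with $Z\equiv\dot Z\equiv0$ that agrees with $\mathbf X$ for $s\le0$. Let $\xi_*$ be its value of $T^\flat/(hp')$ at $s_*$. On $[0,s_\alpha]$ we have $\mathbf X=\mathbf X^0+O(\alpha)$. Since $\Gamma\to\infty$, equation \eqref{xi} gives $\xi(s_\alpha)=\xi_*+O(\alpha)+o(1)$.

Let $E\to\infty$ and then $\alpha\to0$. We conclude that $D(\lambda,E)$ has a limit, computed as follows. Follow $\mathbf X^0$ up to $s_*$, add the jump $\xi_*\int_0^1\mathbf n(T_b,Z)\,dZ$, and continue with the constant coefficients of the burnt state. The jumps satisfy
\begin{equation}\label{jump}
[pA-B]=-\lambda Q\xi_*,\qquad|[\dot p]|\le C|\xi_*| ,
\end{equation}
with $C$ independent of $\lambda$. For $s>s_*$ we have $\dot p'=\dot V$ and $(\lambda+\partial_s)\dot p=\gamma T_b\dot p''$. The limit of $D$ therefore has the sign of
\begin{equation}\label{sign}
\big(\dot V-\zeta_-(\lambda,T_b)\,\dot p\big)(s_*+).
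\end{equation}

\emph{Step 3: the sign for large $\lambda$.} For $s<s_*$ put $e=\gamma p\dot\tau+\tau\dot p$. With constants independent of $\lambda$, the equations for $\mathbf X^0$ are
\[
\begin{gathered}
\dot p'=\tau\dot V+O(|\dot p|+|e|),\qquad
\dot V'=\frac{\lambda\tau}{\gamma p}\dot p+O(|\dot p|+|\dot V|+|e|),\\
e'=-\lambda e+O(|\dot p|+|\dot V|+|e|).
\end{gathered}
\]
The ratios $y_1=\lambda^{-1/2}\dot V/\dot p$ and $y_2=\lambda^{1/2}e/\dot p$ satisfy, as long as they stay bounded,
\[
y_1'=\lambda^{1/2}\tau\Big(\frac1{\gamma p}-y_1^2\Big)+O(1),\qquad
y_2'=-\lambda\big(y_2+O(y_1)\big)+O(\lambda^{1/2}).
\]
Hence a region $c_0\le y_1\le C_1$, $|y_2|\le C_2$ is forward invariant for large $\lambda$, and it contains the solution near $s=-\infty$. At $s_*-$ we therefore have $\dot p>0$, $\dot V=O(\lambda^{1/2})\dot p$, and
\[
T^\flat=h\tau\dot p+e/\gamma=\big(h\tau+O(\lambda^{-1/2})\big)\dot p .
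\]
So $\xi_*$ is positive and comparable to $\dot p(s_*-)$.

When $\dot Z=0$, relation \eqref{alg} gives $\gamma p\dot V=pA-B+(\gamma\tau-\gamma+1)\dot p$. By \eqref{jump}, the quantity \eqref{sign} equals $\big(-\lambda Q/(\gamma T_b)+O(\lambda^{1/2})\big)\xi_*$. This is negative for large $\lambda$.
\end{proof}

\subsection{Transition to instability}

We return to the rate $\phi_E$ and the true speed, with $T_i-1$ small and fixed. By Lemmas \ref{garding}--\ref{unstable}, the function $D(\lambda/c(E)^2,E)$ satisfies the hypotheses of Lemma \ref{first} with $E_0=T_i-1$. \emph{This defines $E_*$ and $\omega_*$.} Fix an operator $\cK=g\ell$ from Lemma \ref{garding} that serves for all $E$ near $E_*$ and all small $\delta\ge0$.

\begin{prop}\label{cross}
Every neighborhood of $(E_*,\omega_*)$ contains a rectangle $\cP=[E_-,E_+]\times[\omega_-,\omega_+]$, with $\omega_->0$, for which there are $n_0$ and $\delta_0$ such that the following holds when $0\le\delta\le\delta_0$. The function $\fd(in\omega,E)$ has no zero on $\partial\cP$ if $1\le n\le n_0$, and no zero on $\cP$ if $n>n_0$. Its winding numbers along $\partial\cP$ satisfy $\sum_{n\le n_0}\ind_n/n\ne0$.
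\end{prop}

\begin{proof}
By Lemma \ref{garding}(ii),(iii) it is enough to treat $\delta=0$. Choose $\omega_-<\omega_*<\omega_+$ so that no $in\omega_\pm$ is an eigenvalue at $E_*$. Lemma \ref{garding}(ii) provides $n_0$. Then choose $E_-<E_*<E_+$ so close to $E_*$ that, for $E\in[E_-,E_+]$, no eigenvalue lies on the half-lines $\Re\lambda\ge0$, $\Im\lambda=n\omega_\pm$. By Lemma \ref{first}(ii), there is no zero on $\partial\cP$.

Let $N_n(E)$ count the zeros of $\fd(\cdot,E)$ in the half-strip $\Re\lambda>0$, $n\omega_-<\Im\lambda<n\omega_+$. As $E$ varies, zeros can enter this set only through its imaginary side. The argument principle gives $\ind_n=N_n(E_+)-N_n(E_-)$, for an orientation independent of $n$. By Lemma \ref{first}, $N_n(E_-)=0$ for all $n$, and $N_1(E_+)\ge1$.
\end{proof}

\subsection{The time-periodic problem}\label{periodic}

From now on $\delta\in(0,\delta_0]$ is fixed and $(E,\omega)\in\cP$. We use functions of $\theta=\omega t\in\TT$, and Sobolev spaces $H^m$ with the \emph{two-sided} weight $e^{\eta(1+x^2)^{1/2}}$. The exponent $\eta>0$ is small and may depend on $\delta$.

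Put $\cL_0=\omega\partial_\theta-L$. Let $w_n$ be the Fourier coefficients of $w$ in $\theta$. With $\mathbb V$ as in Section \ref{abstract}, define
\[
\mathbf lw=(\ell w_n)_{1\le n\le n_0}\in\mathbb V,\qquad
\mathbf gz=\sum_{n=1}^{n_0}2\Re\big(e^{in\theta}gz_n\big),\qquad
\ell_0w=\int w_0\cdot\bar w_x\,dx .
\]
Fix $0\le\psi\in C_c^\infty(\R)$, not identically zero. For $\beta\in\R^2$, let $\beta\psi$ denote the source $(\beta_1\psi,\beta_2\psi,0)$ in the equations for $(\vr,\vt,Y)$. These artificial sources of mass and heat compensate for the absence of a spectral gap. Conservation will later force them to vanish.

\begin{lem}\label{border0}
For small $\eta$ and every $m\ge0$, the operator
\[
\cB_0(w,c',\beta)=\big(\cL_0w+\mathbf g\mathbf lw-c'\bar w_x+\beta\psi,\ \ell_0w\big)
\]
is an isomorphism from $\{w:\ w,w_\theta,w_{xx}\in H^m\}\times\R^3$ onto $H^m\times\R$, uniformly on $\cP$.
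\end{lem}

\begin{proof}
The diffusion matrix of $L$ becomes symmetric and positive definite after multiplication by $\mathrm{diag}(1,c_v,1)$. So $L$ is strongly elliptic, and the matrix has positive eigenvalues $b_j$. Large Fourier modes and higher regularity are covered by the standard parabolic estimates. It remains to invert finitely many modes.

The spatial exponents of mode $n$ solve $b_j\zeta^2+\bar c\zeta=in\omega$, except that $\phi(T_b)$ is added to the right side for the $Y$-component at $-\infty$.

For $n\ne0$ there are, at each end, three exponents on either side of the imaginary axis. So the index is zero for small $\eta$. The stable exponents at $+\infty$ have real part at most $-\bar c/\max b_j$, which is less than $-\eta_0$. An element of the kernel therefore belongs to the space of Section \ref{detsec}. It vanishes by Lemma \ref{garding} if $|n|\le n_0$, and by Proposition \ref{cross} otherwise.

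For $n=0$ there are three negative exponents at $+\infty$ and one positive exponent at $-\infty$. Thus $L$ has index $3+1-6=-2$. Three extra unknowns and one extra equation bring the index to zero. For an element of the kernel, integrating the linearized mass balance gives $\beta_1\int\bar\rho\psi=0$. The linearized balance of total energy then gives $\beta_2\int\bar p\psi=0$. So $\beta=0$, and $(w,c')$ solves the linearized profile equations. Lemma \ref{profile}(iii) and $\ell_0w=0$ give $(w,c')=0$.
\end{proof}

\section{Linearized bounds}\label{linear}

\subsection{Scaling and notation}\label{scaling}

Measure $x$, $t$ and $u$ in the units $1/\eps$, $1/k$ and $k/\eps$. Pass to a frame of speed $c$ and put $\theta=\omega t$. Write $u=(v,u_\perp)$, $\Theta=(\vt,Y)$, $P=\vr+\vt$, and
\[
\nabla=(\partial_x,\eps^{-1}\nabla_y),\qquad\cD=\omega\partial_\theta-c\partial_x+u\cdot\nabla .
\]
From now on $\dv$ and $\Delta$ are formed from this $\nabla$. For $U=(w,u)$, system \eqref{rNS} becomes $\cN(U,c)=0$, namely
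\begin{equation}\label{scaled}
\begin{aligned}
\cD\vr+\dv u&=0,\\
\cD\vt+(\gamma-1)\Big(\dv u-\frac\delta\rho(\Delta\vt+|\nabla\vt|^2)-\frac{K\eps^2}{\mu p}\,\mathbb S:\nabla u-\frac{q\phi Y}T\Big)&=0,\\
\cD Y-\frac{\delta d_0}\rho\Delta Y+\phi Y&=0,\\
\frac{J\eps^2}T\cD u-\frac{K\eps^2}p(\Delta u+\nu\nabla\dv u)+\nabla P&=0 .
\end{aligned}
\end{equation}
Here $J=(K/\mu)^2$ and $\nu=1+\mu'/\mu>0$. We denote the mean over $\Omega$ by $\langle\cdot\rangle$. Constants below are independent of $\eps$ and of $(E,\omega)\in\cP$.

Let $\|\cdot\|_m$ be the weighted $H^m$ norm on $\TT\times\R\times\Omega$, built from $\partial_\theta,\partial_x,\nabla_y$ with no factor $\eps^{-1}$. Derivatives in $(\theta,x)$ are called \emph{tangential}. For $W=(w,u)$ satisfying the wall conditions, set
\[
\begin{aligned}
|W|_m&=\|w\|_m+\|\nabla\Theta\|_m+\|\eps\nabla u\|_m,\\
\|W\|_{X^m}&=|W|_m+\|\nabla\vr\|_{m-1}+\|\dv u\|_{m-1}+\|\Delta\Theta\|_{m-1}.
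\end{aligned}
\]
Poincar\'e's inequality gives $\|u\|_m\lesssim|W|_m$. There are four independent variables, so $H^6\subset C^3$, and for $|\alpha|\le m\le6$
\begin{equation}\label{moser}
\|ab\|_m\lesssim\|a\|_6\|b\|_m,\qquad\|[\partial^\alpha,a]b\|_0\lesssim\|a\|_6\|b\|_{m-1}.
\end{equation}

\emph{The approximate front.} Define $U^0=(w^0,u^0)$ by
\begin{equation}\label{lift}
w^0=\bar w+\eps^2(0,\Theta^{(2)}),\qquad v^0=-\chi\bar p_x/K,\qquad u^0_\perp=\eps\mathbf b ,
\end{equation}
where $\mathbf b$ and $\Theta^{(2)}$ are still to be chosen. The momentum equation holds up to $O(\eps)$. Since $\langle|\nabla_y\chi|^2\rangle=K$, the terms of order one in the other three equations have as their means the equations \eqref{darcy}, and these means vanish.

The unknowns $\mathbf b$ and $\Theta^{(2)}$ enter those terms only through $\dv_y\mathbf b$ and through $\Delta_y\Theta^{(2)}$, with coefficients independent of $y$. We therefore cancel the remaining parts, which have mean zero, in two stages. First we solve a divergence equation with $\mathbf b=0$ on $\partial\Omega$ \cite[Ch.~III]{Ga}, and then two Neumann problems. All these functions are smooth and decay exponentially. Hence
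\begin{equation}\label{resid}
\|\cN(U^0,\bar c)\|_6\lesssim\eps .
\end{equation}

\emph{The frozen operator.} Let $\hat U=U^0+\hat W$ and $\hat c=\bar c+\hat c'$, with $\|\hat W\|_{X^6}+|\hat c'|\le r$. Let $\cL=\cL[\hat W,\hat c']$ be the linearization of $\cN$ at $(U^0,\bar c)$, modified so that the coefficients of the principal terms are evaluated at $(\hat U,\hat c)$. For a constant $\Lambda$, we write $(\cL+\Lambda)W=F$ for the system
\begin{equation}\label{frozen}
\begin{aligned}
\hat\cD\vr+\dv u+\Lambda\vr&=F_1+B_1,\\
\hat\cD\vt+(\gamma-1)(\dv u-\delta\hat\rho^{-1}\Delta\vt)+\Lambda\vt&=F_2+B_2,\\
\hat\cD Y-\delta d_0\hat\rho^{-1}\Delta Y+\Lambda Y&=F_3+B_3,\\
J\eps^2\hat T^{-1}\hat\cD u-K\eps^2\hat p^{-1}(\Delta u+\nu\nabla\dv u)+\nabla P&=F_4+B_4 .
\end{aligned}
\end{equation}
Here $\vr,\vt,Y,u$ are the components of the perturbation $W$, and $\Lambda$ acts only on $w$. The terms $B_j$ are linear, with coefficients whose derivatives are all bounded uniformly in $\eps$. The term $B_1$ depends on $u$, the terms $B_2,B_3$ on $(w,u,\eps\nabla u,\nabla\Theta)$, and $B_4$ on $(w,\eps u)$.

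\subsection{An estimate on the cross-section}

In this subsection all derivatives and norms are taken on $\Omega$, without scaling. We use Ne\v cas' inequality $\|\sigma-\langle\sigma\rangle\|_{L^2}\lesssim\|\nabla_y\sigma\|_{H^{-1}}$. Given $\sigma$, let $\mathbf u\in H^1_0$ solve
\[
(\Delta_y+\nu\nabla_y\dv_y)\mathbf u=\nabla_y\sigma,
\]
and put $\cA\sigma=\dv_y\mathbf u$. By elliptic regularity, $\|\mathbf u\|_{H^{j+1}}\lesssim\|\sigma-\langle\sigma\rangle\|_{H^j}$.

\begin{lem}\label{section}
For each $j\ge1$ there are finitely many differential operators $M_i$ of order $j$ on $\overline\Omega$, with smooth coefficients and annihilating constants, such that
\[
\sum_i(M_i\cA\sigma,M_i\sigma)_{L^2}\ge\|\nabla_y\sigma\|^2_{H^{j-1}}-C\|\sigma-\langle\sigma\rangle\|_{L^2}^2 .
\]
\end{lem}

\begin{proof}
We may assume $\langle\sigma\rangle=0$. Testing with $\mathbf u$ and using Ne\v cas' inequality gives $(\cA\sigma,\sigma)\ge c_0\|\sigma\|^2$.

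Fix finitely many vector fields that generate all smooth fields tangent to $\partial\Omega$. Let $\mathsf Z$ range over products of $j$ of them. Then $\mathsf Z\mathbf u\in H^1_0$ solves the same elliptic system with $\mathsf Z\sigma$ in place of $\sigma$, up to commutators whose $H^{-1}$ norm is $O(\|\sigma\|_{H^{j-1}})$. The mean of $\mathsf Z\sigma$ obeys the same bound. Hence
\begin{equation}\label{tanA}
\begin{aligned}
(\mathsf Z\cA\sigma,\mathsf Z\sigma)&\ge c_0\|\mathsf Z\sigma\|^2-C\|\sigma\|_{H^{j-1}}^2,\\
\|\mathsf Z\nabla_y\mathbf u\|&\lesssim\|\mathsf Z\sigma\|+\|\sigma\|_{H^{j-1}} .
\end{aligned}
\end{equation}

The functions $f_1=\sigma-(1+\nu)\cA\sigma$ and $f_2=\operatorname{curl}\mathbf u$ satisfy the Cauchy--Riemann equations $\nabla_yf_1=\nabla_y^\perp f_2$. So the normal derivative of each is, up to sign, the derivative of the other along the boundary. Iterating this and using \eqref{tanA},
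\[
\|f_1\|_{H^j}\lesssim\sum_{\mathsf Z}\|\mathsf Z(f_1,f_2)\|+\|\sigma\|_{H^{j-1}}\lesssim\sum_{\mathsf Z}\|\mathsf Z\sigma\|+\|\sigma\|_{H^{j-1}} .
\]
Since $(1+\nu)\cA\sigma=\sigma-f_1$, we obtain
\[
(\nabla_y^j\cA\sigma,\nabla_y^j\sigma)\ge c_0\|\nabla_y^j\sigma\|^2-C\sum_{\mathsf Z}\|\mathsf Z\sigma\|^2-C\|\sigma\|^2_{H^{j-1}} .
\]
Add a large multiple of the first inequality in \eqref{tanA}, summed over $\mathsf Z$, and interpolate $H^{j-1}$ between $L^2$ and $H^j$.
\end{proof}

It matters that the quadratic form in this lemma is local. Transport along a field tangent to the wall is then skew-symmetric for it, up to commutators.

\subsection{Uniform estimates}

\begin{prop}\label{uniform}
Let $\Lambda$ be sufficiently large, and then $\eps+r$ sufficiently small. For $m\in\{4,5,6\}$ and $F\in H^m$, system \eqref{frozen} has a unique solution in $X^m$, and
\begin{equation}\label{main}
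\|W\|_{X^m}\lesssim\|F\|_m .
\end{equation}
For $m\in\{5,6\}$ we also have
\begin{equation}\label{gain}
\|w\|_m^2\lesssim\|F\|_m\big((\eps+r)^{1/2}\|F\|_m+\|F\|_{m-1}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $W\in X^m$ be a solution. Then $\hat\cD\vr\in H^m$, and $\hat\cD$ is tangent to the wall. The integrations by parts in the transport terms below are therefore justified by Friedrichs' commutator lemma; compare \cite{BdV}. Put
\[
\cR=(\eps+r)^{1/2}\big(\|W\|_{X^m}+\|F\|_m\big)+|W|_{m-1}+\|F\|_{m-1}.
\]

\emph{Step 1: reduction to $|W|_m$.} The momentum equation bounds $\nabla P$, and hence $\nabla\vr$, in $H^{m-1}$. The first equation then bounds $\dv u$, and the middle two bound $\Delta\Theta$. Thus
\begin{equation}\label{step1}
\|W\|_{X^m}\lesssim|W|_m+\|F\|_{m-1}.
\end{equation}
The same holds at order $m-1$, so $\|W\|_{X^{m-1}}\lesssim\cR$.

\emph{Step 2: tangential derivatives.} Apply a tangential derivative $\partial^\alpha$ of order $j\le m$, and pair the four equations with $\partial^\alpha(\vr,c_v\vt,Y,u)$. The singular terms combine into $\dv(\partial^\alpha P\,\partial^\alpha u)$. After integration only the derivative of the weight remains, which gives $O(\|\partial^\alpha w\|_0\|\partial^\alpha v\|_0)$.

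Split $\hat\rho^{-1}$ and $\hat p^{-1}$ into their Darcy values, which depend only on $x$, and remainders. Split $\hat u$ into $u^0$ and a remainder. The remainders are $O(\eps+r)$ in $H^6$. Their gradients, or for $\hat u$ the divergence, are $O(\eps+r)$ in $L^\infty$.

These remainders contribute at most $C(\eps+r)\|W\|_{X^m}^2$. Indeed, we integrate by parts in the term where all derivatives fall on $W$. In the other terms we use \eqref{moser}, which involves only the $H^{m-1}$ norms of $\nabla w$, $\Delta\Theta$ and $\eps^2\nabla^2u$. The same bound holds for the inertial term, for the part of $B_4$ that depends on $u$, and for the commutator with $\mathbf b\cdot\nabla_y$.

Let $e_j$ be the $L^2$ norm of the tangential derivatives of order $j$ of $(\nabla\Theta,\eps\nabla u)$. Let the subscript ``tan'' indicate that only tangential derivatives are counted. The remaining terms give, after Young's inequality,
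\[
\Lambda\sum_{|\alpha|=j}\|\partial^\alpha w\|_0^2+e_j^2\le C\Big(\|w\|^2_{m,\rm tan}+\sum_{i<j}e_i^2+\|F\|_m^2+(\eps+r)\|W\|_{X^m}^2\Big),
\]
with $C$ independent of $\Lambda$. Sum over $j$ with rapidly decreasing weights, and then fix $\Lambda$ large. We get
\begin{equation}\label{step2}
|W|_{m,\rm tan}\lesssim\|F\|_m+(\eps+r)^{1/2}\|W\|_{X^m}.
\end{equation}

\emph{Step 3: the other derivatives.} We claim that
\begin{equation}\label{step3}
\|\nabla w\|_{m-1}+\|\nabla_y\nabla\Theta\|_{m-1}+\|\nabla_y(\eps\nabla u)\|_{m-1}\lesssim\cR .
\end{equation}
For $\Theta$ this follows from $\|\nabla_y\Theta\|_m\le\eps|W|_m$ and from Neumann regularity applied to $\Delta_y\Theta=\eps^2(\Delta\Theta-\Theta_{xx})$. The terms $\eps\nabla_yu_x$, $\eps^2u_{xx}$ and $\eps^2\hat\cD u$ are $O(\eps|W|_m)$ in $H^{m-1}$. It remains to estimate $\nabla\vr$ and $\nabla_y^2u$.

Put $\sigma=\vr/\eps$. The continuity equation and the transverse momentum equation can be written
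\begin{equation}\label{crosssys}
\eps^2\hat\cD\sigma+\dv_yu_\perp=g_1,\qquad-(\Delta_y+\nu\nabla_y\dv_y)u_\perp+\frac{\bar p}K\nabla_y\sigma=g_2 .
\end{equation}
Here $g_1=\eps(F_1+B_1-\Lambda\vr-v_x)$. By the bounds just listed, $\|\nabla_yg_1\|_{m-1}+\|g_2\|_{m-1}\lesssim\cR$. Solve the second equation on each cross-section and substitute into the first:
\begin{equation}\label{damped}
\eps^2\hat\cD\sigma+\frac{\bar p}K\cA\sigma=g_3,\qquad\|\nabla_yg_3\|_{m-1}\lesssim\cR .
\end{equation}

Let $1\le j\le m$, and let $\partial^\alpha$ be tangential of order at most $m-j$. Apply $M_i\partial^\alpha$ to \eqref{damped}, pair with $M_i\partial^\alpha\sigma$, and sum over $i$. By \eqref{moser}, the transport term contributes
\[
O\big(\eps^2\|\nabla\sigma\|_{m-1}\|\nabla_y\sigma\|_{m-1}\big)=O\big(\eps\|W\|_{X^m}^2\big).
\]
Commutators with $\bar p(x)$ involve $\|\nabla_y\sigma\|_{m-2}$, which is $O(\cR)$ by Step 1. Ne\v cas' inequality in the second equation of \eqref{crosssys} gives
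\[
\|\partial^\alpha(\sigma-\langle\sigma\rangle)\|_0\lesssim\|\nabla_yu\|_{m-1}+\|g_2\|_{m-1}\lesssim\cR .
\]
Lemma \ref{section} now yields $\|\nabla_y\sigma\|_{m-1}\lesssim\cR$. By elliptic regularity, $\|\nabla_y^2u_\perp\|_{m-1}\lesssim\cR$.

Next we bound $P_x$. In the original variables $(x/\eps,y)$, the momentum equation is a Stokes system on the fixed cylinder $\R\times\Omega$. Its velocity is $u$, its pressure is $\bar pP/(K\eps)$, and its divergence is $\eps v_x+\dv_yu_\perp$. For such a system with zero boundary values, the $L^2$ norm of the pressure gradient is bounded by the $L^2$ norm of the force plus the $H^1$ norms of the divergence and of the velocity. This is the local estimate of \cite[Ch.~IV]{Ga}, summed over pieces of unit length.

By what we have proved, all three of these norms are $O(\cR)$ for tangential derivatives of order at most $m-1$. Hence $\|P_x\|_{m-1,\rm tan}\lesssim\cR$. The other derivatives of $P_x$ contain $\nabla_y$ and are already controlled. So $\|\nabla\vr\|_{m-1}\lesssim\cR$.

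Finally, the axial momentum equation bounds $\Delta_yv$ in $H^{m-1}$ by $C\cR$. Dirichlet regularity completes the proof of \eqref{step3}.

Together, \eqref{step2} and \eqref{step3} give $|W|_m\lesssim\|F\|_m+\cR$. Interpolate $|W|_{m-1}$ between $|W|_m$ and $|W|_0$, and bound $|W|_0$ by \eqref{step2}. With \eqref{step1}, this proves \eqref{main} for small $\eps+r$, and hence uniqueness.

\emph{Step 4: existence.} Fix $\eps$. By weak compactness we may assume that $\hat W$ is smooth. For large $n$, the function $\vr_n=(1+\hat\cD/n)^{-1}\vr$ is well defined in $H^m$. In the first equation of \eqref{frozen}, replace $\hat\cD\vr$ by $t\hat\cD\vr_n$, with $0\le t\le1$. This is a bounded operator on $H^m$.

Let $\mathsf q$ be any of the nonnegative local quadratic forms used above. Since $\vr=\vr_n+\hat\cD\vr_n/n$,
\[
\mathsf q(\hat\cD\vr_n,\vr)\ge\mathsf q(\hat\cD\vr_n,\vr_n),\qquad
\mathsf q(\vr_n,\vr_n)\le\mathsf q(\vr,\vr)+\frac{C_\eps}n\|\vr\|_m^2 .
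\]
So Steps 1--3 remain valid, uniformly in $t$ and in large $n$.

For $t=0$ we can eliminate $\vr=(F_1+B_1-\dv u)/\Lambda$. What is left is a time-periodic linear parabolic system for $(u,\Theta)$, with smooth coefficients and with Dirichlet and Neumann conditions. Its form is coercive, by the computation of Step 2 with $\alpha=0$. It therefore has a smooth solution for smooth $F$, and by \eqref{main} a solution in $X^m$ for every $F\in H^m$. The method of continuity gives a solution for $t=1$. A weak limit as $n\to\infty$ solves \eqref{frozen}.

\emph{Step 5: proof of \eqref{gain}.} By \eqref{step3}, every derivative in $\|w\|_m$ except $\partial_\theta^mw$ is $O(\cR)$. Moreover, up to terms that are $O(\cR)$ in $H^{m-1}$,
\[
\omega\vr_\theta=-\dv u,\qquad\omega\vt_\theta=(\gamma-1)(\delta\bar\tau\Delta\vt-\dv u),\qquad\omega Y_\theta=\delta d_0\bar\tau\Delta Y .
\]
Apply $\partial_\theta^{m-1}$ and pair with $\partial_\theta^mw$. Integrate by parts once in space and once in $\theta$. Since $\omega\ge\omega_->0$,
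\[
\|\partial_\theta^mw\|_0^2\lesssim\big(\|u\|_m+\|\nabla\Theta\|_m\big)\|\nabla w\|_{m-1}+\cR|W|_m\lesssim\cR|W|_m .
\]
Using \eqref{main} at orders $m$ and $m-1$ gives \eqref{gain}.
\end{proof}

\subsection{Convergence to the Darcy operator}

We take $\Lambda$ so large that $\cL_0+\Lambda$ is also invertible. For $G=(G_1,G_2,G_3)$, let $\mathbf RG$ be the $w$-component of the solution of \eqref{frozen} with $F=(G,0)$. Let $\mathbf R_0G=(\cL_0+\Lambda)^{-1}\langle G\rangle$.

\begin{prop}\label{converge}
For $m\in\{5,6\}$, we have $\|\mathbf R-\mathbf R_0\|_{H^m\to H^m}\to0$ as $\eps+r\to0$, uniformly in $(\hat W,\hat c')$ and on $\cP$.
\end{prop}

\begin{proof}
Let $\|G\|_m\le1$ and $\eta'>0$. By mollification, write $G=G^\flat+G^\sharp$. Here $\|G^\sharp\|_m\le C$ and $\|G^\sharp\|_{m-1}\le\eta'$, while each Sobolev norm of $G^\flat$ is bounded in terms of $\eta'$.

By \eqref{gain}, $\|\mathbf RG^\sharp\|_m^2\lesssim(\eps+r)^{1/2}+\eta'$. By parabolic regularity, $\|\mathbf R_0G^\sharp\|_m\lesssim\eta'$.

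For the smooth part put $w^\flat=\mathbf R_0G^\flat$, and repeat the construction \eqref{lift} for the linearized equations. That is, take
\[
w=w^\flat+\eps^2(0,\Theta^\flat),\qquad v=-\chi(\bar pP^\flat)_x/K,\qquad u_\perp=\eps\mathbf b^\flat .
\]
Suppose first that $r=0$. The momentum equation holds up to $O(\eps)$. The terms of order one in the other three equations have mean $(\cL_0+\Lambda)w^\flat=\langle G^\flat\rangle$. We can therefore choose $\mathbf b^\flat$ and $\Theta^\flat$ so that these terms equal $G^\flat$.

Changing the frozen coefficients adds an error $O(r)$, by \eqref{moser}. So this function solves \eqref{frozen} with $F=(G^\flat,0)$, up to an error of norm at most $C(\eta')(\eps+r)$ in $H^m$. By \eqref{main},
\[
\|(\mathbf R-\mathbf R_0)G^\flat\|_m\le C(\eta')(\eps+r).
\]
Choose first $\eta'$ and then $\eps+r$ small.
\end{proof}

Extend $\mathbf l$ and $\ell_0$ to functions on the duct by applying them to $\langle w\rangle$. For $\Xi=(W,c',\beta)$ put $\|\Xi\|_m=\|W\|_{X^m}+|c'|+|\beta|$, and define
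\[
\cB[\hat W,\hat c']\,\Xi=\big(\cL W+\mathbf g\mathbf lw+c'\partial_c\cN(U^0,\bar c)+\beta\psi,\ \ell_0w\big).
\]

\begin{prop}\label{border}
Let $m\in\{5,6\}$ and let $\eps+r$ be small. The equation $\cB\,\Xi=(F,F_0)$ has a unique solution in $X^m\times\R^3$, and $\|\Xi\|_m\lesssim\|F\|_m+|F_0|$. For $(F,F_0)=(\mathbf gz,0)$, the solution satisfies
\begin{equation}\label{limitmap}
(\mathbf lw)_n=\ell(in\omega-L+\cK)^{-1}gz_n+o(1)|z|\qquad\text{as }\eps+r\to0 .
\end{equation}
\end{prop}

\begin{proof}
The first component of the equation is equivalent to
\begin{equation}\label{BS}
W=(\cL+\Lambda)^{-1}\big(F+\Lambda w-\mathbf g\mathbf lw-c'\partial_c\cN-\beta\psi\big),
\end{equation}
and $\partial_c\cN=(-\bar w_x,0)+O(\eps^2)$. The $w$-component of \eqref{BS}, together with $\ell_0w=F_0$, is a closed system for $(w,c',\beta)\in H^m\times\R^3$. By Proposition \ref{converge}, its operator converges in norm to
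\[
(w,c',\beta)\mapsto\big(w-\mathbf R_0(\Lambda w-\mathbf g\mathbf lw+c'\bar w_x-\beta\psi),\ \ell_0w\big).
\]
This limit is invertible. Indeed, it takes the value $(G,G_0)$ exactly when $w-G$ is independent of $y$ and
\[
\cB_0(w-G,c',\beta)=\big(\Lambda\langle G\rangle-\mathbf g\mathbf lG,\ G_0-\ell_0G\big),
\]
and Lemma \ref{border0} applies. A Neumann series now gives $(w,c',\beta)$, and \eqref{BS} gives $W$. The inverses converge in norm, which proves \eqref{limitmap}.
\end{proof}

\section{Proof of Theorems \ref{steady} and \ref{gallop}}\label{proofs}

\subsection{Reduction}

For $(E,\omega)\in\cP$ and small $z\in\mathbb V$, we solve the modified problem
\begin{equation}\label{modified}
\cN(U^0+W,\bar c+c')+\beta\psi+\mathbf g(\mathbf lw-z)=0,\qquad\ell_0w=0 .
\end{equation}
By the definition of the frozen operator,
\[
\cN(U^0+W,\bar c+c')=\cN(U^0,\bar c)+\cL[W,c']W+c'\partial_c\cN(U^0,\bar c)+\cQ(\Xi).
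\]
Here $\cQ$ is a smooth function of $(w,u,\eps\nabla u,\nabla\Theta,c')$ that vanishes to second order, with coefficients bounded uniformly in $\eps$.

The spaces $H^5$ and $H^6$ are algebras. So on the ball $\|\Xi\|_6\le r$,
\begin{equation}\label{quad}
\|\cQ(\Xi)\|_6\lesssim\|\Xi\|_6^2,\qquad\|\cQ(\Xi_1)-\cQ(\Xi_2)\|_5\lesssim r\|\Xi_1-\Xi_2\|_5 .
\end{equation}
The frozen coefficients multiply only $\nabla w$, $\Delta\Theta$, $\eps^2\nabla^2u$, $\eps^2\nabla u$ and $\eps^2u_\theta$. Each of these is bounded in $H^5$ by $\|W\|_{X^6}$. Hence
\begin{equation}\label{loss}
\big\|(\cL[W_1,c_1']-\cL[W_2,c_2'])W\big\|_5\lesssim\|\Xi_1-\Xi_2\|_5\,\|W\|_{X^6}.
\end{equation}

Problem \eqref{modified} is the fixed-point equation for the map
\[
\hat\Xi\longmapsto\cB[\hat W,\hat c']^{-1}\big(\mathbf gz-\cN(U^0,\bar c)-\cQ(\hat\Xi),\ 0\big).
\]
By Proposition \ref{border}, \eqref{resid} and \eqref{quad}, the image has $\|\cdot\|_6$-norm at most $C(|z|+\eps+r^2)$. So the ball is invariant if $r$ is small and $|z|+\eps\le r/(2C)$. By \eqref{quad} and \eqref{loss}, the map is a contraction in $\|\cdot\|_5$. The ball is complete in that norm, by weak compactness.

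There is therefore a unique solution $\Xi(E,\omega,z)$ in the ball, and it satisfies $\|\Xi\|_6\lesssim\eps+|z|$. The map depends continuously on $(E,\omega,z)$ in $\|\cdot\|_5$, and so does its fixed point. By uniqueness, the solution is equivariant under translations in $\theta$. Define the reduced map
\[
\Phi(E,\omega,z)=z-\mathbf lw(E,\omega,z).
\]

\begin{lem}\label{true}
If $\Phi(E,\omega,z)=0$, then $\beta=0$, and $U^0+W$ is a front of \eqref{rNS}--\eqref{wall}.
\end{lem}

\begin{proof}
The solution is of class $C^3$ and converges exponentially to the burnt and unburnt states. Multiply its first equation by $\rho$ and integrate over $\TT\times\R\times\Omega$. The two end states have the same density, so $\beta_1\int\rho\psi=0$.

The mass, momentum and species equations now hold exactly. The balance of total energy then has the single source $-c_v\beta_2p\psi$, and by \eqref{wall} no energy crosses the wall. The end states have the same total energy, $c_v+q=c_vT_b$. Hence $\beta_2\int p\psi=0$.
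\end{proof}

By the maximum principle, $0\le Y\le1$ in every such front.

\subsection{Steady fronts}

Take $z=0$. By equivariance, $\Xi$ is independent of $\theta$, and hence also of $\omega$. Then $\mathbf lw=0$. Lemma \ref{true} gives a steady front $U_E$, continuous in $E$, with $\|\Xi\|_6\lesssim\eps$. This proves Theorem \ref{gallop}(i).

For a general $\phi$ satisfying (H), carry out Section \ref{periodic}, Section \ref{linear} and the reduction above on functions independent of $\theta$, omitting $\mathbf g$ and $\mathbf l$. Only the mode $n=0$ of Lemma \ref{border0} is then needed, and that rests on Lemma \ref{profile} alone. Undoing the scaling of Section \ref{scaling} in \eqref{lift} proves Theorem \ref{steady}.

\subsection{Galloping fronts}

Subtract \eqref{modified} at $0$ from \eqref{modified} at $z$, and freeze the coefficients at $\Xi(z)$. By \eqref{quad} and \eqref{loss},
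\[
\cB\big(\Xi(z)-\Xi(0)\big)=(\mathbf gz+F,0),\qquad\|F\|_5\lesssim r\|\Xi(z)-\Xi(0)\|_5 .
\]
Proposition \ref{border} gives
\begin{equation}\label{lip}
\|\Xi(z)-\Xi(0)\|_5\lesssim|z| .
\end{equation}
Since $\mathbf lw(0)=0$, formula \eqref{limitmap} then gives
\[
\Phi(E,\omega,z)=A(E,\omega)z+o(1)|z|,\qquad A_n=I-\ell(in\omega-L+\cK)^{-1}g ,
\]
where $o(1)$ tends to zero uniformly as $\eps+r\to0$.

We have $\det A_n=\fd(in\omega,E)$. By Proposition \ref{cross}, $A$ is invertible on $\partial\cP$ and $\sum_n\ind_n/n\ne0$. Fix $r$, and then take $\eps$, so small that $|\Phi-Az|<|Az|$ over $\partial\cP$ for $z\neq0$. For every sufficiently small $a>0$, Lemma \ref{degree} gives $(E_a,\omega_a)\in\cP$ and $z$ with $|z|=a$ such that $\Phi(E_a,\omega_a,z)=0$.

By Lemma \ref{true} this zero yields a front $U^a$. It depends on $\theta$, because $\mathbf lw=z\ne0$. The bound on its speed and the upper bound in \eqref{size} follow from \eqref{lip} and Sobolev embedding. The lower bound follows from $a=|\mathbf l(w(z)-w(0))|$. This completes the proof of Theorem \ref{gallop}. \qed

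\end{document}
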